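\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{\tau_{mix}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Gibbs Sampling Mixes Rapidly\\
on Graphs that are Sparse on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random graph $G(n,d/n)$ has bounded average degree and unbounded maximum
degree. Mossel and Sly proved in 2007 that the Gibbs sampler for the
ferromagnetic Ising model on this graph nevertheless mixes in polynomial time
at high temperature. They proved the same for all graphs whose neighborhoods of
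logarithmic radius are close to trees and have logarithmic degree sums along
paths.

We give a short and self-contained proof of both results. It consists of one
induction, which bounds the effect of a single spin on the mean of an arbitrary
function, and one application of the monotone coupling. It needs no mixing time
estimate for neighborhoods, no self-avoiding walk tree, no block dynamics, no
censoring inequality and no branching process. The proof allows arbitrary
external fields and covers the whole range $d\tanh\beta<1$ on $G(n,d/n)$. For
general graphs it shows that the neighborhoods need not be close to trees.
\end{abstract}

\section{Introduction}

A spin of high degree is slow to change, since its many neighbors hold it in
place. For this reason the classical criteria for rapid mixing of Gibbs samplers
involve the maximum degree, and at a fixed temperature they say nothing about
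$G(n,d/n)$. Mossel and Sly~\cite{MS09} showed that for the Ising model a few
large degrees cost only a polynomial factor.

Their argument is local. It shows that the dynamics mixes in each ball of
logarithmic radius, and then that the boundary of the ball has little effect on
its center. Each half needs its own tools, and the first needs the ball to be
close to a tree. In this paper we replace both halves by a single inequality,
Lemma~\ref{lem:main}, which involves only the number of paths in the graph and
the degrees along them.

We start with the definitions and the statements, and then describe earlier work
and the plan of the proof. Section~\ref{sec:proofs} contains the complete
proofs. No attempt is made to obtain good exponents.

\subsection{The Ising Model}

Throughout, $G=(V,E)$ is a graph on $n$ vertices and $d_v$ is the degree of $v$.
We fix $\beta>0$ and write $\theta=\tanh\beta$.

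\begin{definition}
An \emph{Ising measure} on $G$ is a probability measure on $\{\pm1\}^V$ of the
form
\[
\mu(\sigma)\propto\exp\Big(\sum_{\{u,v\}\in E}\beta_{uv}\sigma_u\sigma_v
+\sum_{v\in V}h_v\sigma_v\Big),
\]
with interactions $0\le\beta_{uv}\le\beta$ and external fields
$h_v\in\mathbb{R}$. The \emph{local field} at $v$ is
$x_v(\sigma)=h_v+\sum_{u:\{u,v\}\in E}\beta_{uv}\sigma_u$.
\end{definition}

The homogeneous model is the case $\beta_{uv}\equiv\beta$, $h\equiv0$. If we
condition on some of the spins, the remaining ones follow an Ising measure on
the subgraph that they induce, with the same local fields. We write $\mu(f)$ for
the mean of $f$ under $\mu$.

\subsection{Gibbs Sampling}

\begin{definition}
One step of the \emph{Gibbs sampler}, or Glauber dynamics, picks $v\in V$ and
$U\in[0,1]$ uniformly and independently. It sets $\sigma_v=+$ if
$U\le\frac12(1+\tanh x_v(\sigma))$, and $\sigma_v=-$ otherwise. The
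\emph{mixing time} $\tmix$ is the least $t$ such that, from every initial state,
the law after $t$ steps is within $1/(2e)$ of $\mu$ in the total variation
distance $d_{TV}$.
\end{definition}

\subsubsection{Monotone Coupling}

Run the chain from all initial states with the same sequence of pairs $(v,U)$.
The threshold $\frac12(1+\tanh x_v(\sigma))$ is increasing in $\sigma$, so the
pointwise order of configurations is preserved. Every copy, including a
stationary one, therefore lies between the copies $X^-_t$ and $X^+_t$ started
from all $-$ and all $+$. Hence $\tmix\le T$ as soon as
\begin{equation}\label{eq:coupling}
\sum_{u\in V}\Big(\Prob(X^+_T(u)=+)-\Prob(X^-_T(u)=+)\Big)\le\frac1{2e}.
\end{equation}

\subsection{Random Graphs and Paths}

In the Erd\H{o}s--R\'enyi graph $G(n,d/n)$ each pair of vertices is joined
independently with probability $d/n$. An event holds \emph{with high
probability} if its probability tends to $1$ as $n\to\infty$. We use two
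parameters of a graph.

\begin{definition}
A \emph{path} is a sequence of distinct vertices in which consecutive vertices
are adjacent. Let $N_G(v,\ell)$ be the number of paths from $v$ with exactly
$\ell$ edges. Let $m_G(v,\ell)$ be the largest value of $\sum_{u\in\Gamma}d_u$
over paths $\Gamma$ from $v$ with at most $\ell$ vertices. In particular
$N_G(v,0)=1$, and we set $m_G(v,0)=0$. Finally let
\[
N(\ell)=\sum_{v\in V}N_G(v,\ell),\qquad m(\ell)=\max_{v\in V}m_G(v,\ell).
\]
\end{definition}

\subsection{Our Results}

\begin{theorem}\label{thm:random}
Suppose that $d>0$ and $d\tanh\beta<1$. There is a constant $C=C(d,\beta)$ such
that, with high probability, every Ising measure on $G(n,d/n)$ has
$\tmix=O(n^C)$.
\end{theorem}

\begin{theorem}\label{thm:general}
Suppose that $0<a<c$ and
\[
\tanh\beta<\frac{a}{c-a}.
\]
There is a constant $C=C(a,c,\beta)$ such that every Ising measure on every
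$n$-vertex graph with $m(a\log n)\le c\log n$ has $\tmix=O(n^C)$.
\end{theorem}

Both are consequences of the following explicit bound.

\begin{theorem}\label{thm:paths}
Let $G$ be a graph on $n$ vertices and let $\ell\ge1$ be an integer with
\[
N(\ell)\,(\tanh\beta)^\ell\le\frac1{100n}.
\]
Then every Ising measure on $G$ has
$\tmix\le 3\cdot10^6\,n^8e^{(3+12\beta)m(\ell)}$.
\end{theorem}

\begin{remark}
Theorems~\ref{thm:random} and~\ref{thm:general} contain the two mixing theorems
of~\cite{MS09}, both of which assume $|h_v|\le100\beta n$.

The first treats $G(n,d/n)$ with $d\ge1$ and $\tanh\beta<1/(e^2d)$, and its
exponent depends only on $d$. Since our $\beta$ is only an upper bound on the
interactions, this follows from Theorem~\ref{thm:random} applied with
$\tanh\beta=1/(e^2d)$.

The second assumes that $\tanh\beta<a/(e^{1/a}(c-a))$, that each ball of radius
$a\log n$ is a tree with at most $b\log n$ added edges, and that in each such
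ball the paths of length at most $a\log n$ from the center have degree sum at
most $c\log n$. A path with at most $a\log n$ vertices lies, together with all
its neighbors, in the ball around its first vertex. So the last assumption gives
$m(a\log n)\le c\log n$, and Theorem~\ref{thm:general} applies. The assumption
involving $b$ and the factor $e^{1/a}$ are not needed.
\end{remark}

\subsection{Related Work and Open Problems}

The proof in~\cite{MS09} bounds relaxation times on trees by block
dynamics~\cite{Martinelli}, and passes to tree-like balls by comparison. It
obtains decay of correlations from Weitz's tree of self-avoiding
walks~\cite{Weitz} and an inequality of Berger, Kenyon, Mossel and
Peres~\cite{BKMP}. To apply this to $G(n,d/n)$ it estimates exponential moments
of Galton--Watson trees and the number of extra edges in each ball.

Mossel and Sly later proved that the mixing time on $G(n,d/n)$ is
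$n^{1+\Theta(1/\log\log n)}$ whenever $d\tanh\beta<1$~\cite{MS13}. Thus
Theorem~\ref{thm:random} is known, with a much better exponent, and only its
proof is new. The argument of~\cite{MS13} again needs both mixing in balls and
Weitz's tree, and it adds the censoring inequality of Peres and
Winkler~\cite{PW}. Prodromidis and Sly~\cite{PS} treat the critical point. Other
approaches to spin systems on sparse random graphs use spectral
independence~\cite{BGGS,Efthymiou}, stochastic localization~\cite{LMRW}, or
Bochner-type inequalities for block dynamics~\cite{Schiller}. For the use of
path counts in place of degrees see also~\cite{SSY}. We have not seen
Theorem~\ref{thm:general} stated without a tree-like hypothesis.

Our proof borrows several ideas, although it quotes no result. Changing the spin
of a vertex one edge at a time is the step behind Weitz's tree and the recursive
coupling of Goldberg, Martin and Paterson~\cite{GMP}. The factor $\tanh\beta$
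that we gain at each edge is the one-edge case of the inequality
in~\cite{BKMP}. Bounding a difference of conditional means by gradients is the
theme of the martingale method of Lu and Yau~\cite{LY}. It is done through
couplings by Chazottes, Redig and V\"ollering~\cite{CRV}, who also obtain weak
Poincar\'e inequalities in this way, and by Chen et al.~\cite{CFJMYZ}.

Growing a domain in small steps, so that each equilibrium is a good start for
the next, goes back to sampling from convex bodies~\cite{LS}. El Alaoui, Eldan,
Gheissari and Piana~\cite{AEGP} used it to sample the random field Ising model.
The closest precedent for Section~\ref{sec:mainproof} is the work of Ganguly and
Gheissari~\cite{GG} on the planar model. They release vertices gradually from an
extremal state, and use censoring to turn a weak Poincar\'e inequality into a
mixing time bound. Galanis and \v{S}tefankovi\v{c}~\cite{GS} combine annealing
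with monotonicity in a similar spirit. Our treatment of large fields is a
variant of a remark in~\cite{MS09}.

What we add is the observation that the edge-by-edge recursion can be applied to
an arbitrary function of all the spins, and stopped at depth $\ell$. It then
gives exactly the estimate needed to release one vertex.

The signs of the interactions play no role in Lemmas~\ref{lem:main}
and~\ref{lem:smooth}, but we do use the monotone coupling. We leave open whether
Theorem~\ref{thm:paths} holds when only $|\beta_{uv}|\le\beta$ is assumed.

\subsection{Proof Technique}

The argument has four steps.
\begin{itemize}
\item Changing the spin at $v$ changes the field at each neighbor. This has the
effect of changing that neighbor's spin with probability at most $\theta$. After
$\ell$ rounds, the effect of $v$ on the mean of a function
$f$ with values in $[0,1]$ is at most $\theta^\ell N_G(v,\ell)$, plus
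$e^{O(m(\ell))}$ times the average gradient of $f$.
\item Running the chain for $t$ steps makes the average gradient of any such
function decay like $t^{-1/2}$, whether or not the chain has mixed. Together
with the first step, this shows that a system in equilibrium with one spin held
at $+$ is soon close to its new equilibrium once that spin is released.
\item We hold all spins at $+$ and release them one by one. The resulting
process dominates $X^+$ and ends close to $\mu$. The same holds for $X^-$ with
the signs reversed, which gives~\eqref{eq:coupling}.
\item We bound $N(\ell)$ and $m(\ell)$, by the arithmetic-geometric mean
inequality for general graphs and by first moments for $G(n,d/n)$.
\end{itemize}

\section{Proofs}\label{sec:proofs}

For a function $f$ on $\{\pm1\}^V$, let $\nabla_uf(\sigma)$ be its value with
$\sigma_u$ set to $+$ minus its value with $\sigma_u$ set to $-$. For an Ising
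measure $\mu$ put
\[
\|\nabla f\|_\mu=\max_{u\in V}\mu(|\nabla_uf|),\qquad
D^\mu_vf=\mu(f\mid\sigma_v=+)-\mu(f\mid\sigma_v=-).
\]

\subsection{The effect of a single spin}

\begin{lemma}\label{lem:main}
Let $K=4e^{4\beta}$. For every graph $G$, Ising measure $\mu$ on $G$, vertex
$v$, function $f:\{\pm1\}^V\to[0,1]$ and integer $\ell\ge0$,
\[
|D^\mu_vf|\le\theta^\ell N_G(v,\ell)+K^{m_G(v,\ell)}\,\|\nabla f\|_\mu .
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the first term on the right is $1$. If
$v$ is isolated then $D_v^\mu f=\mu(\nabla_vf)$ and the claim is also clear. So
let $\ell\ge1$, let $u_1,\dots,u_k$ be the neighbors of $v$, with $k\ge1$, and
write $m=m_G(v,\ell)$. Removing the first vertex of a path shows that
\begin{equation}\label{eq:pathrec}
\sum_{i=1}^kN_{G-v}(u_i,\ell-1)=N_G(v,\ell),\qquad
m_{G-v}(u_i,\ell-1)\le m-k .
\end{equation}

For $0\le i\le k$, let $\nu_i$ be the Ising measure on $G-v$ obtained by deleting
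$v$ and adding to the field at $u_j$ the amount $\beta_{vu_j}$ if $j\le i$, and
$-\beta_{vu_j}$ if $j>i$. Then $\nu_0$ and $\nu_k$ are the laws of the other
spins under $\mu$ given $\sigma_v=-$ and $\sigma_v=+$. The exponents defining
any two of these measures differ by at most $2\beta k$, so
$\nu_i\le e^{4\beta k}\nu_j$ pointwise for all $i,j$.

Choose a sign $s$ with $\mu(\sigma_v=s)\ge\frac12$. Writing $(\eta,s)$ for the
configuration equal to $s$ at $v$ and to $\eta$ elsewhere, we get
\begin{equation}\label{eq:density}
\nu_i(\eta)\le A\,\mu(\eta,s)\quad\text{for all $i$ and $\eta$, where }
A=2e^{4\beta k}.
\end{equation}
Let $g(\eta)=f(\eta,s)$. By~\eqref{eq:density},
$\|\nabla g\|_{\nu_i}\le A\|\nabla f\|_\mu$ for every $i$. Moreover
\begin{equation}\label{eq:telescope}
D_v^\mu f=\nu_j(\nabla_vf)+\sum_{i=1}^k\big(\nu_i(g)-\nu_{i-1}(g)\big),
\end{equation}
with $j=0$ if $s=+$ and $j=k$ if $s=-$. By~\eqref{eq:density} again, the first
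term has absolute value at most $A\|\nabla f\|_\mu$.

The measures $\nu_i$ and $\nu_{i-1}$ differ only in the field at $u_i$, by $2b$
where $b=\beta_{vu_i}$. They therefore have the same conditional laws given
$\sigma_{u_i}$, and they give the event $\sigma_{u_i}=+$ the probabilities
$\frac12(1+\tanh(x\pm b))$ for some real $x$. The difference of these
probabilities is
\[
\frac{\sinh2b}{\cosh2x+\cosh2b}\le\frac{\sinh2b}{1+\cosh2b}=\tanh b\le\theta .
\]
Hence $|\nu_i(g)-\nu_{i-1}(g)|\le\theta\,|D_{u_i}^{\nu_i}g|$. We insert this
in~\eqref{eq:telescope}, and apply the induction hypothesis on $G-v$ together
with~\eqref{eq:pathrec}:
\[
|D_v^\mu f|\le\theta^\ell N_G(v,\ell)+A\big(1+kK^{m-k}\big)\|\nabla f\|_\mu .
\]
Finally $A(1+kK^{m-k})\le2(k+1)e^{4\beta k}K^{m-k}\le K^m$, because
$2(k+1)\le4^k$.
\end{proof}

\subsection{Gradients after running the chain}

The next estimate is standard.

\begin{lemma}\label{lem:smooth}
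Let $\nu$ be an Ising measure on a nonempty vertex set $W\subset V$, with all
local fields at most $L$ in absolute value. Let $P$ be the kernel that picks a
uniform vertex of $V$, performs the Gibbs update for $\nu$ if the vertex is in
$W$, and otherwise does nothing. Then for all $g:\{\pm1\}^W\to[0,1]$ and
$t\ge1$,
\[
\|\nabla P^tg\|_\nu\le e^L\sqrt{2n/t}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_u$ be conditional expectation given all spins except $\sigma_u$. It is
an orthogonal projection in $L^2(\nu)$, and
$I-P=\frac1n\sum_{u\in W}(I-\Pi_u)$. So $P$ is self-adjoint with spectrum in
$[0,1]$. On this interval $\lambda^{2t}(1-\lambda)\le1/(2t)$. Thus $f=P^tg$
satisfies, for each $u\in W$,
\[
\frac1n\,\nu\big((f-\Pi_uf)^2\big)\le\langle f,(I-P)f\rangle_\nu
=\langle g,P^{2t}(I-P)g\rangle_\nu\le\frac1{2t}.
\]
Given the other spins, the variance of $f$ is
$(\nabla_uf)^2/(4\cosh^2x_u)\ge\frac14e^{-2L}(\nabla_uf)^2$. Hence
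$\nu((\nabla_uf)^2)\le2ne^{2L}/t$, and we conclude by Cauchy--Schwarz.
\end{proof}

\subsection{Proof of the Main Result}\label{sec:mainproof}

\begin{proof} (Theorem~\ref{thm:paths})
Write $m=m(\ell)$, and note that every degree is at most $m$. Set
\[
\eps=\frac1{100n},\qquad H=\beta m+\log(10n),\qquad
t=\big\lceil2\cdot10^6\,n^7(16e^{12\beta})^m\big\rceil,\qquad T=nt .
\]

\emph{A dominating process.} Fields below $-H$ will be raised to $-H$, and
vertices with fields above $H$ will stay at $+$ throughout. (When all
$|h_v|\le H$, as in the homogeneous model, this changes nothing.) Precisely, let
$\tilde\mu$ be $\mu$ with each $h_v$ replaced by $\max(h_v,-H)$. List the
vertices as $v_1,\dots,v_n$, and for $0\le i\le n$ define
\[
V_i=\{v_j:\ j\le i,\ h_{v_j}\le H\},\qquad
\mu_i=\tilde\mu(\,\cdot\mid\sigma_v=+\text{ for all }v\notin V_i).
\]
We regard $\mu_i$ also as an Ising measure on the subgraph induced by $V_i$. Its
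local fields are at most $H+\beta m$ in absolute value. Let $P_i$ be the kernel
of Lemma~\ref{lem:smooth} for this measure.

Start a process $Y$ from all $+$, so that $Y_0$ has law $\mu_0$. Run $P_1$ for
$t$ steps, then $P_2$ for $t$ steps, and so on up to $P_n$, using the same pairs
$(v,U)$ as $X^+$. Then $Y\ge X^+$ at all times, by induction on time. Indeed,
during stage $i$ the spins of $Y$ outside $V_i$ equal $+$, and at a vertex of
$V_i$ the local field of $Y$ is at least that of $X^+$.

\emph{Releasing one vertex.} We claim that for $1\le i\le n$,
\begin{equation}\label{eq:release}
d_{TV}(\mu_{i-1}P_i^t,\mu_i)\le\theta^\ell N_G(v_i,\ell)+\frac\eps n .
\end{equation}
If $V_i=V_{i-1}$ the left side vanishes. Otherwise
$\mu_{i-1}=\mu_i(\,\cdot\mid\sigma_{v_i}=+)$. Let $g$ be the indicator of an
event and let $f=P_i^tg$. Since $\mu_i$ is stationary for $P_i$,
\[
(\mu_{i-1}P_i^t)(g)-\mu_i(g)=\mu_{i-1}(f)-\mu_i(f)
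=\mu_i(\sigma_{v_i}=-)\,D_{v_i}^{\mu_i}f .
\]
Path counts and degree sums in a subgraph are at most those in $G$. So by
Lemmas~\ref{lem:main} and~\ref{lem:smooth} the absolute value of this expression
is at most
\[
\theta^\ell N_G(v_i,\ell)+K^me^{H+\beta m}\sqrt{2n/t}
=\theta^\ell N_G(v_i,\ell)+10n(4e^{6\beta})^m\sqrt{2n/t}.
\]
The choice of $t$ makes the last term at most $\eps/n$, which
proves~\eqref{eq:release}.

\emph{Adding the errors.} A Markov kernel does not increase total variation
distance. Summing~\eqref{eq:release} over $i$, we find that the law of $Y_T$ is
within $\theta^\ell N(\ell)+\eps\le2\eps$ of $\mu_n$.

Next consider the event that $\sigma_v$ has the sign of $h_v$ whenever
$|h_v|>H$. Under both $\mu$ and $\mu_n$, each such spin has the wrong sign with
probability at most $e^{-2(H-\beta m)}=\eps/n$. The event therefore has
probability at least $1-\eps$ under both measures, and conditioned on it they
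coincide. Thus $d_{TV}(\mu_n,\mu)\le2\eps$, and for every vertex $u$,
\[
\Prob(X_T^+(u)=+)\le\Prob(Y_T(u)=+)\le\mu(\sigma_u=+)+4\eps .
\]
Reversing the signs of all spins and fields gives
$\Prob(X_T^-(u)=+)\ge\mu(\sigma_u=+)-4\eps$. The sum in~\eqref{eq:coupling} is
then at most $8n\eps<1/(2e)$. Hence $\tmix\le T$, and the stated bound follows
because $16<e^3$.
\end{proof}

\begin{proof} (Theorem~\ref{thm:general})
Choose $\kappa$ with $\theta(c-a)/a<\kappa<1$, and a positive integer $j$ with
$\kappa^{ja}\le e^{-3}$. For large $n$ let $\ell=j\lfloor a\log n\rfloor$ and
$M=jc\log n$. A path with at most $\ell$ vertices splits into at most $j$ paths
with at most $a\log n$ vertices each, so $m(\ell)\le M$.

To count paths, walk from $v$ by moving at each step to a uniformly chosen
unvisited neighbor, and stop if there is none. Along a given path with $\ell$
edges, the numbers of choices at the $\ell$ steps add up to at most
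$M-(\ell-1)$, since at every step but the first one neighbor has already been
visited. By the arithmetic-geometric mean inequality, the walk follows this path
with probability at least $\rho^{-\ell}$, where $\rho=(M-\ell+1)/\ell$. These
events are disjoint, so $N_G(v,\ell)\le\rho^\ell$.

As $n\to\infty$ we have $\rho\to(c-a)/a$. For large $n$ it follows that
$N(\ell)\theta^\ell\le n\kappa^\ell\le\kappa^{-j}n^{-2}\le1/(100n)$.
Theorem~\ref{thm:paths} now gives the result with $C=8+(3+12\beta)jc$. The
finitely many remaining values of $n$ are covered by the same theorem with
$\ell=n$, since $N(n)=0$.
\end{proof}

\begin{proof} (Theorem~\ref{thm:random})
Let $\ell=\lceil3\log n/\log(1/(d\theta))\rceil$. We have
$\E N(\ell)\le n^{\ell+1}(d/n)^\ell=nd^\ell$, and so
$\E N(\ell)\theta^\ell\le n^{-2}$. By Markov's inequality the hypothesis of
Theorem~\ref{thm:paths} holds with probability at least $1-100/n$.

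It remains to show that $m(\ell)=O(\log n)$ with high probability. A given
sequence of $j\le\ell$ distinct vertices is a path with probability
$(d/n)^{j-1}$. Let $B$ be the number of edges that meet the sequence and do not
join two consecutive vertices of it. Then $B$ is independent of the event that
the sequence is a path, and the degrees along the sequence add up to at most
$2j+2B$. Since $B$ is a sum of at most $jn$ independent Bernoulli$(d/n)$
variables, $\E e^B\le e^{2dj}$. Put $y=3d\ell+2\log n$. A union bound, with
$d^{j-1}\le e^{dj}$, gives
\[
\Prob\big(m(\ell)>2\ell+2y\big)
\le\sum_{j=1}^{\ell}n^j(d/n)^{j-1}e^{2dj-y}
\le n\ell\,e^{3d\ell-y}=\frac{\ell}{n}=o(1).
\]
As $\ell$ and $y$ are $O(\log n)$, Theorem~\ref{thm:paths} completes the proof.
\end{proof}

\end{document}
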